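\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{fullpage}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\sAlg}{\mathsf{sAlg}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
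\newcommand{\LL}{\mathbb{L}}
\newcommand{\bull}{\bullet}
\renewcommand{\o}{\otimes}

\begin{document}

\title{Derived schemes as fixed loci of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Over a field of characteristic $p$, the derived fixed locus is a functor
  from ordinary affine schemes with an action of $\SL_2$ to derived affine
  schemes. We prove that it is an equivalence of homotopy theories, and give a
  formula for its inverse. We also prove that the derived fixed loci of smooth
  affine schemes are precisely the derived affine schemes of finite
  presentation. Every derived affine scheme with finitely many cells is the
  derived fixed locus of an action of $\SL_2$ on a finite-dimensional affine
  space.
\end{abstract}

\maketitle

\section{Introduction}

Derived algebraic geometry replaces a singular scheme by smooth data from which
the scheme and all of its obstruction spaces may be recovered. The nature of
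these data depends on the ground field $k$. In characteristic zero, one may use
the differential graded manifolds of Ciocan-Fontanine and Kapranov \cite{CK}.
The basic example is the Maurer-Cartan locus of a finite-dimensional
differential graded Lie algebra. In characteristic $p$, differential graded
commutative algebras have the wrong homotopy theory, and one follows Quillen
\cite{Quillen} in using cosimplicial schemes. Getzler \cite{Getzler} compared
the two descriptions in characteristic zero, by attaching an explicit
cosimplicial affine space to a differential graded Lie algebra.

In this paper, we show that in characteristic $p$ there is a third description,
which involves no grading, differential or simplicial direction. The data are a
single ordinary scheme, together with an action of the group $\SL_2$.

All algebras are commutative algebras over $k$. A \textbf{derived algebra} is
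an object of the $\infty$-category $\CA$ obtained from the category $\sAlg$ of
simplicial algebras by inverting the weak equivalences. Derived affine schemes
form the opposite $\infty$-category. We write $\Sym$ for the derived symmetric
algebra. To \textbf{attach a cell} to a derived algebra $A$ is either to adjoin
a variable, or to kill a class $f\in\pi_nA$ by forming the pushout
\begin{equation*}
  A/\!/f = A\o_{\Sym(k[n])}k .
\end{equation*}
The dimension of the cell is $0$ in the first case and $n+1$ in the second. A
derived algebra is \textbf{finitely presented} if $\pi_0A$ is finitely
generated and the cotangent complex $\LL_A$ is perfect. This holds if $A$ is
obtained from $k$ by attaching finitely many cells. Such algebras are the
analogues of the Chevalley-Eilenberg complexes of finite-dimensional,
positively graded, nilpotent $L_\infty$-algebras.

Until the last section, $k$ has characteristic $p>0$, and $G$ is a split
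connected reductive group over $k$ which is not a torus. The reader may take
$G=\SL_2$. A \textbf{module} is a rational representation of $G$, and it is
\textbf{finite} if it has finite dimension. A \textbf{$G$-algebra} is an
ordinary algebra with a rational action of $G$. Denote the category of
$G$-algebras by $\Alg^G$.

\begin{definition}
  The \textbf{derived fixed locus} $Y^{hG}$ of an affine $G$-scheme $Y$ is the
  functor which takes a derived algebra $C$ to the space of morphisms
  $BG\times\Spec C\to[Y/G]$ over $BG$.
\end{definition}

We show in Section~4 that if $Y=\Spec B$, then $Y^{hG}$ is the spectrum of a
derived algebra $\Phi(B)$. Its classical locus is the usual fixed point scheme
$Y^G$. If $Y$ is smooth, the tangent complex of $Y^{hG}$ at a point $y$ has
cohomology $H^*(G,T_yY)$.

\begin{example}
  If $V$ is a finite module, viewed as an affine space, then $V^{hG}$ is the
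  linear derived scheme associated to the complex $R\Gamma(G,V)$. Since
  $H^*(G,k)=k$, an affine space with the trivial action is its own derived
  fixed locus.
\end{example}

\begin{example}
  \label{koszul}
  Let $G=\SL_2$, let $q$ be a power of $p$, and let $\nabla$ be the module of
  binary forms of degree $2q-2>0$. The coefficient of $(xy)^{q-1}$ is an
  invariant linear function $\tau\colon\nabla\to k$, because $\binom{a}{q-1}$
  is divisible by $p$ for $q\le a\le2q-2$. On the other hand,
  $H^*(G,\nabla)=0$, so $\nabla^{hG}$ is a point. Given a polynomial map
  $F\colon\A^m\to\A^l$, consider the affine space
  \begin{equation*}
    Y = \{ (t,\phi_1,\dots,\phi_l)\in\A^m\times\nabla^l \mid
    \tau(\phi_i)=F_i(t) \} ,
  \end{equation*}
  with $G$ acting trivially on $t$. Its derived fixed locus is the derived zero
  locus of $F$. In particular, every affine scheme of finite type is the fixed
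  point scheme of an action of $\SL_2$ on an affine space.
\end{example}

Example~\ref{koszul} only involves cells of dimension at most one. Cells of
higher dimension are attached along classes built out of products, divided
powers, and the other homotopy operations of simplicial algebras in
characteristic $p$. Our task is to show that the group $G$ detects all of them.

The following construction goes in the opposite direction to $\Phi$. Let
$A_\bull$ be a simplicial algebra, and let $\sk_dA$ be the simplicial vector
subspace generated by $A_0,\dots,A_d$. Define $Q(A)$ to be the set of sequences
$a_n\in k[G^{n+1}]\o A_n$, $n\ge0$, which take their values in $\sk_dA$ for
some $d$, and satisfy
\begin{align*}
  \partial_ia_n(g_0,\dots,g_n)
  &= a_{n-1}(g_0,\dots,\widehat{g}_i,\dots,g_n) , \\
  \sigma_ia_n(g_0,\dots,g_n) &= a_{n+1}(g_0,\dots,g_i,g_i,\dots,g_n) .
\end{align*}
This is an ordinary algebra under pointwise multiplication, and $G$ acts on it
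by translation.

Let $\CW$ be the class of morphisms which $\Phi$ carries to equivalences. Here
are the two main results of the paper.

\begin{theorem}
  \label{main}
  The derived fixed locus induces an equivalence of $\infty$-categories
  \begin{equation*}
    \Phi\colon\Alg^G[\CW^{-1}] \longrightarrow \CA .
  \end{equation*}
  Its inverse is induced by the functor $Q$.
\end{theorem}

The algebra $Q(A)$ is very large. The second theorem provides smooth
finite-dimensional models.

\begin{theorem}
  \label{finite}
  \begin{enumerate}[a)]
  \item A derived affine scheme $X$ is finitely presented if and only if
    $X\simeq Y^{hG}$ for a smooth affine $G$-scheme $Y$ of finite type.
  \item If $\CO(X)$ is obtained from $k$ by attaching finitely many cells, then
    $Y$ may be taken to be an affine space $\A^n$.
  \item Let $Y$ be a smooth affine $G$-scheme of finite type, and let $X$ be
    finitely presented. Every morphism $X\to Y^{hG}$ is equivalent over
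    $Y^{hG}$ to the morphism induced by a smooth equivariant morphism of affine
    schemes $Y'\to Y$.
  \end{enumerate}
\end{theorem}

Thus, polynomial actions of $\SL_2$ do in characteristic $p$ what
finite-dimensional positively graded differential graded Lie algebras do in
characteristic zero, with the fixed point equation in place of the
Maurer-Cartan equation. The partition Lie algebras of Brantner and Mathew
\cite{BM} give a different substitute for differential graded Lie algebras,
which classifies formal moduli problems. We only treat derived affine schemes,
and not stacks. We also do not prove the analogue of Theorem~\ref{main} for the
subcategory of smooth $G$-algebras.

Fogarty \cite{Fogarty} proved that the fixed point scheme of a linearly
reductive group acting on a smooth scheme is smooth, and Fogarty and Norman
\cite{FN} proved a converse. Theorem~\ref{finite} shows that for split
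reductive groups, smoothness fails in every possible way once it fails at all.
This is a form of Murphy's law \cite{Vakil} which includes the derived
structure and needs no auxiliary smooth factors. Theorem~\ref{main} is in the
spirit of the theorem of Kan and Thurston \cite{KT}, which realizes homotopy
types by discrete groups. Derived mapping stacks with source $BG$ were studied
by Halpern-Leistner and Preygel \cite{HLP}.

In Section~2, we use the Frobenius splitting of the flag variety to show that
injective modules have no homology. In Section~3, we prove that the same is
true of all of their derived symmetric powers. This is the key step, and it
removes any need to calculate with homotopy operations. In Section~4, we
construct $\Phi$. Theorems~\ref{main} and~\ref{finite} are proved in Sections~5
and~6. In Section~7, we give an infinite-dimensional group for which both
theorems hold in characteristic zero.

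\section{The homology of rational representations}

Let $\CD(G)$ be the $\infty$-category of quasi-coherent complexes on $BG$, that
is, the limit of the derived $\infty$-categories of the algebras $k[G^n]$. We
grade complexes homologically. Modules are the objects of $\CD(G)$ concentrated
in degree $0$. Colimits and tensor products are calculated on the underlying
complexes, and a simplicial module defines an object of $\CD(G)$ by geometric
realization. Complexes of vector spaces are given the trivial action.

We recall some facts from Jantzen \cite{Jantzen}, Sections I.3.10, I.4.5 and
II.4.5--4.11. The injective modules are the summands of sums of copies of
$k[G]$, and the tensor product of an injective module with any module is
injective. We have
\begin{equation}
  \label{kempf}
  H^*(G,k)=k , \qquad \dim H^*(G,V)<\infty \quad\text{for $V$ finite.}
\end{equation}
Let $G^-$ be the Borel subgroup with negative roots, let $2\rho$ be the sum of
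the positive roots, and let $\hgt(\mu)$ be the pairing of a weight $\mu$ with
half the sum of the positive coroots. If $\lambda$ is dominant, let
$\nabla(\lambda)$ be the module induced from the character $\lambda$ of $G^-$.
Its weights have height at least $-\hgt(\lambda)$. Kempf's vanishing theorem
gives
\begin{equation}
  \label{borel}
  H^*(G,N\o\nabla(\lambda)) \cong H^*(G^-,N\o\lambda) .
\end{equation}
For $N$ finite, the right-hand side vanishes if all weights of $N\o\lambda$
have positive height.

The \textbf{derived coinvariants} of $M\in\CD(G)$ are a complex of vector
spaces $M_{hG}$, with a morphism $M\to M_{hG}$ which induces equivalences
\begin{equation*}
  \Map(M_{hG},W) \simeq \Map_{\CD(G)}(M,W)
\end{equation*}
for all complexes of vector spaces $W$. They exist for a finite module $V$, and
\begin{equation*}
  V_{hG} \simeq R\Gamma(G,V^\vee)^\vee .
\end{equation*}
Indeed, $W$ is the product of its shifted homology groups $W_i[i]$, so the
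totalization of $V^\vee\o k[G^\bull]\o W$ is
$\prod_iR\Gamma(G,V^\vee)\o W_i[i]$. By \eqref{kempf}, this is
$R\Gamma(G,V^\vee)\o W$.

The objects which have derived coinvariants are closed under shifts and
colimits, and $M\mapsto M_{hG}$ preserves these operations. They include all
simplicial modules, and all complexes $W$ with trivial action, for which
$W_{hG}\simeq W$. (The category $\CD(G)$ is not compactly generated \cite{HNR},
and we make no claims about its other objects.)

Write $H_i(G,M)$ for the homology of $M_{hG}$, and call $M$ \textbf{acyclic} if
$M_{hG}\simeq0$. If $M$ is a module, then $H_i(G,M)$ is the colimit of the
spaces $H^i(G,V^\vee)^\vee$ over the finite submodules $V\subset M$. In
particular, it vanishes for $i<0$, and $H_0(G,M)$ is the largest quotient of
$M$ with trivial action.

\begin{lemma}
  \label{T}
  There are finite modules $k=T_0\subset T_1\subset\cdots$ such that, for every
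  finite module $V$, the module $V\o T_r$ is acyclic for $r\gg0$.
\end{lemma}
\begin{proof}
  Let $\lambda_r=(p^r-1)\,2\rho$, and let $F\colon Z\to Z'$ be the $r$th
  relative Frobenius morphism of the flag variety $Z=G/G^-$. Duality for $F$
  gives an equivariant isomorphism
  \begin{equation*}
    \nabla(\lambda_r) = H^0(Z,\omega_Z^{1-p^r}) \cong
    \Hom(F_*\CO_Z,\CO_{Z'}) .
  \end{equation*}
  Evaluation at $1$ is an invariant linear function on this module. It is
  nonzero, since $Z$ is Frobenius split (Mehta and Ramanathan \cite{MR}). For
  $\SL_2$, one may use the function $\tau$ of Example~\ref{koszul}. We obtain
  inclusions $k\subset\nabla(\lambda_r)^\vee$, and we set
  \begin{equation*}
    T_r = \nabla(\lambda_1)^\vee\o\dots\o\nabla(\lambda_r)^\vee .
  \end{equation*}
  The dual of $V\o T_r$ is $N\o\nabla(\lambda_r)$, where
  $N=V^\vee\o T_{r-1}^\vee$. We have
  \begin{equation*}
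    \hgt(\lambda_r)-\sum_{s=1}^{r-1}\hgt(\lambda_s) \ge r\hgt(2\rho) ,
  \end{equation*}
  and $\hgt(2\rho)>0$ because $G$ is not a torus. For $r\gg0$, all weights of
  $N\o\lambda_r$ therefore have positive height, and the lemma follows from
  \eqref{borel}.
\end{proof}

Let $T=\bigcup_rT_r$. By Lemma~\ref{T}, $M\o T$ is acyclic for every module
$M$. If $M$ is injective, the inclusion $M\subset M\o T$ splits. This proves
the following result.

\begin{corollary}
  \label{injective}
  Injective modules are acyclic.
\end{corollary}

It follows that complexes of vector spaces may be represented by modules. We
need a version of this statement which keeps track of finiteness.

\begin{lemma}
  \label{model}
  Let $V$ be a finite module, let $W$ be a connective complex of vector spaces
  with finite-dimensional homology, and let $u\colon V\to W$ be a morphism in
  $\CD(G)$. There are finite modules $V\subset V_1\subset V_2\subset\cdots$,
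  with union $\widetilde{V}$, and an extension
  $\widetilde{u}\colon\widetilde{V}\to W$ of $u$, such that
  \begin{enumerate}[a)]
  \item $\widetilde{u}$ induces equivalences $(V_j)_{hG}\simeq W$ for all $j$;
  \item the cofibre of $\widetilde{u}$ is a finite iterated extension of
    objects $J[i]$, with $J$ injective and $i\ge1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $I=k[G]\o T$, which is an injective module containing $k$, and let
  $E_n=(I/k)^{\o n}$. The exact sequences
  \begin{equation*}
    0 \to E_n \to E_n\o I \to E_{n+1} \to 0
  \end{equation*}
  give morphisms $e_n\colon E_n\to E_{n-1}[1]\to\dots\to k[n]$ whose cofibres
  have the form described in b).

  Write $k[G]$ as an increasing union of finite submodules $F_j$ containing
  $1$. We exhaust $E_n$ by an increasing sequence of finite submodules
  $E_{n,j}$, starting with $E_{0,j}=k$. Given the modules $E_{n,j}$, choose
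  $r_1<r_2<\cdots$ such that
  \begin{equation*}
    K_{n,j} = E_{n,j}\o F_j\o T_{r_j}
  \end{equation*}
  is acyclic, and set $E_{n+1,j}=K_{n,j}/E_{n,j}\subset E_{n+1}$. By induction
  on $n$, the morphism $e_n$ induces equivalences $(E_{n,j})_{hG}\simeq k[n]$.

  Identify $W$ with $\bigoplus_nW_n[n]$. Since $\Ext^i_G(V,J)=0$ for $J$
  injective and $i\ge1$, the morphism $u$ lifts to a homomorphism
  $V\to\bigoplus_nW_n\o E_n$. Embed $V$ diagonally in
  \begin{equation*}
    \widetilde{V} = (V\o I)\oplus\bigoplus_nW_n\o E_n .
  \end{equation*}
  Let $\widetilde{u}$ vanish on the first summand, and be given by the
  morphisms $e_n$ on the others. For a sufficiently rapidly increasing sequence
  $s_j$, the submodules
  \begin{equation*}
    V_j = (V\o F_j\o T_{s_j})\oplus\bigoplus_nW_n\o E_{n,j}
  \end{equation*}
  satisfy a). All but finitely many of them contain $V$, and we discard the
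  others.
\end{proof}

\begin{corollary}
  \label{enough}
  Every finite module $V$ is a quotient of a finite module $P$ such that
  $H_i(G,P)=0$ for $i>0$.
\end{corollary}
\begin{proof}
  Apply the above construction to $V\to W=V_{hG}$. For large $j$, we obtain a
  homomorphism from $V$ to $E=\bigoplus_{n\ge1}W_n\o E_{n,j}$ which is an
  isomorphism on $H_i(G,-)$ for $i>0$, while $H_0(G,E)=0$. The acyclic module
  $K=\bigoplus_{n\ge1}W_n\o K_{n-1,j}$ surjects onto $E$. Take
  $P=V\times_EK$.
\end{proof}

\section{Symmetric powers of injective modules}

In characteristic $p$, a symmetric power is not in general a summand of a
tensor power, and a symmetric power of an injective module need not be
injective. We therefore introduce a larger class of modules.

Call a finitely generated $G$-algebra $R$ \textbf{proper} if there are
homomorphisms of $G$-algebras
\begin{equation*}
  R \longrightarrow R' \longleftarrow k[G]
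\end{equation*}
with $R\to R'$ finite and injective. Here, $G$ acts on itself by translation. A
module is \textbf{proper} if it underlies an equivariant module over a proper
$G$-algebra. For example, a sum of copies of $k[G]$ is proper.

\begin{lemma}
  \label{proper}
  Let $M$ be a proper module.
  \begin{enumerate}[a)]
  \item The modules $\Sym^dM$, $d\ge1$, and $M\o N$, for any module $N$, are
    proper.
  \item $M$ is acyclic.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $M$ be an equivariant $R$-module, with $R\subset R'$ as above. Then
  $M\o N$ is an equivariant $R$-module, and $\Sym^dM$ is an equivariant module
  over the algebra of symmetric tensors $(R^{\o d})^{S_d}$. By Noether's
  theorem, this algebra is finitely generated, and its inclusion in
  $(R')^{\o d}$ is finite. This proves a).

  For b), we prove by induction on $i$ that $H_i(G,M)=0$ for \emph{all}
  equivariant $R$-modules $M$. This is true for $i<0$. Since homology commutes
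  with filtered colimits, we may assume that $M$ is nonzero and finitely
  generated over $R$.

  The module $M'=\Hom_R(R',M)$ is rational, since $R'$ is finite over $R$. It
  is an equivariant module over $R'$, and hence over $k[G]$. By descent along
  $G\to\Spec k$, it is a sum of copies of $k[G]$, so it is acyclic by
  Corollary~\ref{injective}.

  Let $M_1$ and $K$ be the image and kernel of evaluation at $1$, which is an
  equivariant $R$-linear map $M'\to M$. We claim that $M_1\ne0$. Let
  $\mathfrak{p}$ be an associated prime of $M$, so that its residue field
  $\kappa$ embeds in $M_{\mathfrak{p}}$. As $R\to R'$ is finite and injective,
  the $\kappa$-algebra $R'\o_R\kappa$ is nonzero. Thus, there is an
  $R_{\mathfrak{p}}$-linear map
  $R'_{\mathfrak{p}}\to\kappa\subset M_{\mathfrak{p}}$ which does not vanish at
  $1$. The formation of $M'$ commutes with localization, and the claim follows.

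  The exact sequence
  \begin{equation*}
    H_i(G,M') \longrightarrow H_i(G,M_1) \longrightarrow H_{i-1}(G,K)
  \end{equation*}
  and the induction hypothesis show that $H_i(G,M_1)=0$. Repeat the argument
  with $M/M_1$. Since $M$ is Noetherian, we arrive at a finite filtration of
  $M$ such that $H_i(G,-)$ vanishes on each quotient.
\end{proof}

The derived symmetric powers of connective complexes commute with base change,
so they act on the connective objects of $\CD(G)$. We use three of their
properties (\cite{SAG}, Section~25.2). They preserve sifted colimits. On
simplicial modules, they are calculated degreewise, since $k$ is a field.
Finally, a cofibre sequence $M\to M'\to N$ of connective objects gives a
natural finite filtration of $\Sym^dM'$, beginning with $\Sym^dM$, with
quotients
\begin{equation}
  \label{filtration}
  \Sym^{d-i}M\o\Sym^iN , \qquad 0\le i\le d .
\end{equation}

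\begin{definition}
  The \textbf{negligible} objects of $\CD(G)$ form the smallest class which
  contains the proper modules and is closed under colimits and extensions.
\end{definition}

Negligible objects are connective, and they are acyclic by Lemma~\ref{proper}.
They are closed under retracts, so injective modules are negligible, as is the
cofibre in Lemma~\ref{model}~b). Lemma~\ref{proper} also shows that the tensor
product of a negligible object with a simplicial module, or with another
negligible object, is negligible.

\begin{proposition}
  \label{sym}
  Let $M$ be a simplicial module, and let $M\to M'$ be a morphism in $\CD(G)$
  with negligible cofibre. Then $\Sym M\to\Sym M'$ has negligible cofibre.
\end{proposition}
\begin{proof}
  Consider the class of connective objects $N$ such that $\Sym^dN$ is
  negligible for all $d\ge1$. It contains the proper modules, by
  Lemma~\ref{proper}. By \eqref{filtration}, it is closed under extensions, and
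  in particular under finite sums. It is also closed under sifted colimits, and
  hence under all colimits. Thus, it contains every negligible object. Now
  apply \eqref{filtration} to $M\to M'$.
\end{proof}

\section{The derived fixed locus}

Let $\CA(G)$ be the $\infty$-category of derived algebras on $BG$, that is, the
limit of the $\infty$-categories of derived $k[G^n]$-algebras. Its colimits are
calculated on the underlying derived algebras. The forgetful functor to
connective objects of $\CD(G)$ preserves sifted colimits, and has left adjoint
$\Sym$. The derived fixed locus of $\Spec B$ is the functor
\begin{equation}
  \label{functor}
  C \longmapsto \Map_{\CA(G)}(B,C) ,
\end{equation}
where the derived algebra $C$ has the trivial action. This formula makes sense
for any $B$ in the category $\sAlg^G$ of simplicial $G$-algebras.

Write $\Sym^{\circ j}$ for the $j$-fold iterate of $\Sym$. The bar resolution
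of a simplicial $G$-algebra is the equivalence
\begin{equation}
  \label{bar}
  \bigl|\Sym^{\circ(\bull+1)}B\bigr| \simeq B
\end{equation}
in $\CA(G)$.

\begin{proposition}
  \label{Phi}
  For every simplicial $G$-algebra $B$, the functor \eqref{functor} is
  corepresented by a derived algebra $\Phi(B)$. The functor $\Phi$ has the
  following properties.
  \begin{enumerate}[a)]
  \item It takes colimits in $\CA(G)$ to colimits in $\CA$.
  \item If $M$ is a simplicial module, then $\Phi(\Sym M)\simeq\Sym(M_{hG})$.
  \item If $G$ acts trivially on $B$, then $\Phi(B)\simeq B$.
  \item If $B\to B'$ has negligible cofibre in $\CD(G)$, then
    $\Phi(B)\to\Phi(B')$ is an equivalence.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Property b) follows from the universal properties of $\Sym$ and of the
  derived coinvariants. Corepresentable functors on $\CA$ are closed under
  limits. This proves a), and together with \eqref{bar}, the existence of
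  $\Phi(B)$. Property c) holds for symmetric algebras by b), and in general by
  \eqref{bar}.

  In the situation of d), Proposition~\ref{sym} shows that
  $\Sym^{\circ j}B\to\Sym^{\circ j}B'$ has negligible cofibre for all $j\ge0$.
  It therefore induces an equivalence on derived coinvariants. By b), $\Phi$
  takes $\Sym^{\circ(j+1)}B\to\Sym^{\circ(j+1)}B'$ to an equivalence, and we
  conclude by \eqref{bar}.
\end{proof}

Taking $C$ to be an ordinary algebra in \eqref{functor}, we see that
$\pi_0\Phi(B)$ is the largest quotient algebra $B_G$ with trivial action,
whenever $B$ is an ordinary $G$-algebra.

\begin{proposition}
  \label{smooth}
  If $B$ is a smooth $G$-algebra of finite type, then $A=\Phi(B)$ is finitely
  presented.
\end{proposition}
\begin{proof}
  The algebra $\pi_0A=B_G$ is finitely generated. By \eqref{functor},
  derivations from $A$ to a connective $A$-module $N$ are the same as
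  equivariant derivations from $B$ to $N$. Thus, $\LL_A$ corepresents the space
  of equivariant $B$-linear morphisms $\Omega_B\to N$. Resolve $\Omega_B$ by
  equivariant $B$-modules $B\o V_i$, $i\ge0$, with $V_i$ finite. Then $\LL_A$
  has an exhaustive filtration with quotients $A\o(V_i)_{hG}[i]$, so it is
  almost perfect.

  Let $K$ be the residue field of a closed point of $\Spec\pi_0A$. Since
  $\Omega_B$ is projective over $B$, we have
  \begin{equation*}
    \Ext^i_A(\LL_A,K) \cong H^i(G,\Hom_B(\Omega_B,K)) .
  \end{equation*}
  The composition factors of $\Hom_B(\Omega_B,K)\subset V_0^\vee\o K$ are among
  those of $V_0^\vee$. By \eqref{kempf}, these groups vanish above a degree
  which is independent of the point. Hence $\LL_A$ is perfect.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We continue to write $\CW$ for the morphisms of $\sAlg^G$ inverted by $\Phi$.
This class contains the weak equivalences and has the two-out-of-three
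property. By Proposition~\ref{Phi}~c), a morphism of simplicial algebras with
trivial action lies in $\CW$ precisely when it is a weak equivalence. We will
show that both inclusions
\begin{equation}
  \label{inclusions}
  \Alg^G \longrightarrow \sAlg^G \longleftarrow \sAlg
\end{equation}
become equivalences when $\CW$ is inverted.

Let $C^\bull=k[G^{\bull+1}]$ be the cosimplicial $G$-algebra of functions on
$EG$. Its normalization $N^*C$ is an injective resolution of $k$. For a
simplicial module $M$, let $\Tot(C^\bull\o M)$ be the totalization of Bousfield
and Kan \cite{BK}. An $m$-simplex of it is a simplicial map
$EG\times\Delta^m\to M$. Explicitly, this is a family of elements
$a_\alpha\in C^n\o M_n$, indexed by the morphisms $\alpha\colon[n]\to[m]$, such
that
\begin{equation*}
  (1\o\theta^*)a_\alpha = (\theta_*\o1)a_{\alpha\theta}
  \qquad\text{for all $\theta\colon[n']\to[n]$.}
\end{equation*}
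Set
\begin{equation*}
  R(M) = \bigcup_{d\ge0}\Tot(C^\bull\o\sk_dM) , \qquad Q(M)=R(M)_0 .
\end{equation*}
This extends the definition of $Q$ in the introduction. Let $k^{\Delta^m}$ be
the cosimplicial algebra of functions on $\Delta^m$. The Dold-Kan
correspondence identifies
\begin{equation}
  \label{cocycles}
  \Tot(C^\bull\o\sk_dM)_m \cong
  Z^0\bigl(N^*(C\o k^{\Delta^m})\o N_{-*}(\sk_dM)\bigr) .
\end{equation}
Since $N_*(\sk_dM)$ is bounded, this is a rational representation of $G$.

If $B$ is a simplicial $G$-algebra, then
$\sk_dB\cdot\sk_eB\subset\sk_{d+e}B$, because $\Delta^d\times\Delta^e$ has
dimension $d+e$. Hence $R(B)$ is a simplicial $G$-algebra.

\begin{lemma}
  \label{R}
  The natural homomorphisms $Q(B)\to R(B)\leftarrow B$ lie in $\CW$.
\end{lemma}
\begin{proof}
  The homotopy groups of $\Tot(C^\bull\o\sk_dB)$ are the homology groups of
  $N^{-*}C\o N_*(\sk_dB)$, which equal those of $\sk_dB$. Passing to the union
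  over $d$, we see that $B\to R(B)$ is a weak equivalence.

  A vertex of $\Delta^m$ gives a decomposition of cosimplicial modules
  $C\o k^{\Delta^m}=C\oplus C'$. The terms of $C'$ are injective, and $C'$ has
  no cohomology by the Eilenberg-Zilber theorem. By \eqref{cocycles}, the
  quotient $R(B)_m/Q(B)$ is the union over $d$ of the modules
  \begin{equation*}
    Z^0\bigl(N^*C'\o N_{-*}(\sk_dB)\bigr) .
  \end{equation*}
  The cochain complex in this formula is exact, bounded below, and has
  injective terms. It therefore splits, and its modules of cocycles are
  injective. Thus, the simplicial module $R(B)/Q(B)$ has negligible terms, and
  is itself negligible. Apply Proposition~\ref{Phi}~d).
\end{proof}

If $B$ is constant, then $Q(B)=B$. It follows from Lemma~\ref{R} that $Q$
preserves $\CW$, and is inverse to the first inclusion in \eqref{inclusions}
after localization.

For the second inclusion, we construct a functorial cosimplicial scheme
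representing the derived fixed locus.

\begin{lemma}
  \label{L}
  There are functors $P\colon\sAlg^G\to\sAlg^G$ and $L\colon\sAlg^G\to\sAlg$,
  with $L(B)_n=(P(B)_n)_G$, and natural homomorphisms
  $B\leftarrow P(B)\to L(B)$ which lie in $\CW$.
\end{lemma}
\begin{proof}
  Let $\mathcal{P}$ be a set of representatives for the finite modules $V$ with
  $H_i(G,V)=0$ for $i>0$. The functor
  $B\mapsto(\Hom_G(V,B))_{V\in\mathcal{P}}$ from $G$-algebras to families of
  sets has a left adjoint. The associated comonad is
  \begin{equation*}
    \bot B = \Sym\Bigl(\bigoplus_{V\in\mathcal{P}}\ \bigoplus_{V\to B}V\Bigr) .
  \end{equation*}
  The augmented simplicial object $\bot^{\bull+1}B\to B$ acquires an extra
  degeneracy, as a simplicial set, on applying $\Hom_G(V,-)$ for
  $V\in\mathcal{P}$. Its chain complex thus becomes exact on applying these
  functors. By Corollary~\ref{enough}, every cycle lies in the image of a
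  homomorphism from some $V\in\mathcal{P}$ to the module of cycles, so the
  chain complex is itself exact.

  For a simplicial $G$-algebra $B$, set $P(B)_n=\bot^{n+1}B_n$. Then
  $P(B)\to B$ is a weak equivalence. Each term of $P(B)$ has the form $\Sym M$,
  with $M_{hG}\simeq H_0(G,M)$. By Proposition~\ref{Phi}~b), the quotient map
  from $\Sym M$ to $(\Sym M)_G=\Sym H_0(G,M)$ lies in $\CW$. Taking geometric
  realizations, we see that $P(B)\to L(B)$ lies in $\CW$.
\end{proof}

If $G$ acts trivially on $B$, then $P(B)\to B$ factors through a natural
homomorphism $L(B)\to B$, which lies in $\CW$ by the two-out-of-three property.
Thus, $L$ is inverse to the second inclusion in \eqref{inclusions} after
localization.

By Proposition~\ref{Phi}~c), the restriction of $\Phi$ to $\sAlg$ is the
localization functor $\sAlg\to\CA$. Hence $\Phi$ induces an equivalence from
the localization of each of the three categories in \eqref{inclusions} to
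$\CA$. Lemma~\ref{R} gives a natural equivalence $\Phi(Q(A))\simeq A$ for
$A\in\sAlg$. This completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{finite}}

Let $B$ be a $G$-algebra, let $V\subset V'$ be finite modules, and let
$V\to B$ be an equivariant linear map. We call the $G$-algebra
\begin{equation*}
  B' = B\o_{\Sym V}\Sym V'
\end{equation*}
an \textbf{elementary extension} of $B$. If we forget the action, it is a
polynomial algebra over $B$ in $\dim(V'/V)$ variables. Since $\Sym V'$ is flat
over $\Sym V$, this is a pushout in $\CA(G)$, and so
\begin{equation}
  \label{pushout}
  \Phi(B') \simeq \Phi(B)\o_{\Sym(V_{hG})}\Sym(V'_{hG}) .
\end{equation}
The extension is \textbf{trivial} if $V'/V$ is acyclic, in which case
$\Phi(B)\simeq\Phi(B')$. A \textbf{stabilization} of $B$ is the result of
finitely many trivial elementary extensions.

The equivariant morphism $B\to\Phi(B)$ induces a natural morphism of complexes
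\begin{equation*}
  c_B\colon B_{hG} \longrightarrow \Phi(B) .
\end{equation*}
We will kill classes in its image by elementary extensions. The following
proposition shows that this is sufficient.

\begin{proposition}
  \label{linear}
  Let $B$ be a $G$-algebra, and let $f\in\pi_n\Phi(B)$. There is a
  stabilization $B'$ of $B$ such that $f$ lies in the image of
  $H_n(G,B')\to\pi_n\Phi(B')\cong\pi_n\Phi(B)$.
\end{proposition}
\begin{proof}
  Call a module $M$ \emph{good} if the natural morphisms
  \begin{equation*}
    \theta_j(M)\colon(\Sym^{\circ j}M)_{hG} \longrightarrow
    \Sym^{\circ j}(M_{hG}) , \qquad j\ge0 ,
  \end{equation*}
  are equivalences. For a finite module $V$, let $\widetilde{V}=\bigcup_iV_i$
  be the module obtained by applying Lemma~\ref{model} to $V\to V_{hG}$. The
  quotients $V_i/V$ are acyclic. The morphism
  $\widetilde{V}\to V_{hG}\simeq\widetilde{V}_{hG}$ has negligible cofibre, so
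  $\widetilde{V}$ is good by repeated use of Proposition~\ref{sym}.

  Define $G$-algebras $B=B_0\subset B_1\subset\cdots$ by
  \begin{equation*}
    B_{m+1} = B_m\o_{\Sym(\bigoplus V)}
    \Sym\Bigl(\bigoplus\widetilde{V}\Bigr) ,
  \end{equation*}
  where the sums run over the finite submodules $V\subset B_m$. Let $B_\infty$
  be their union. Each algebra $B_{m+1}$ is a filtered union of trivial
  elementary extensions of $B_m$, so $\Phi(B)\simeq\Phi(B_\infty)$. A finite
  subset of $B_{m+1}$ lies in one of these extensions. Its coefficients, and
  the map which defines the extension, involve only finitely many elements of
  $B_m$. By induction on $m$, every finite subset of $B_\infty$ therefore lies
  in a subalgebra which is a stabilization of $B$.

  We claim that the module $B_\infty$ is good. The source and target of
  $\theta_j$ commute with filtered colimits, and the inclusion of every finite
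  submodule $V\subset B_\infty$ factors through the good module
  $\widetilde{V}$. A homology class in the target of $\theta_j(B_\infty)$ comes
  from some $V$, and hence from $\widetilde{V}$, so it lies in the image. A
  class in the kernel comes from the kernel of $\theta_j(V)$ for some $V$, and
  vanishes on passing to $\widetilde{V}$. This proves the claim.

  Let $S_j=\Sym^{\circ j}B_\infty$. The equivalence $\theta_{j+1}(B_\infty)$ is
  the composition
  \begin{equation*}
    (S_{j+1})_{hG} \xrightarrow{\ c_{S_{j+1}}\ }
    \Phi(S_{j+1}) \simeq \Sym\bigl((S_j)_{hG}\bigr)
    \xrightarrow{\ \Sym\theta_j\ }
    \Sym^{\circ(j+1)}\bigl((B_\infty)_{hG}\bigr) .
  \end{equation*}
  Thus, $c$ is an equivalence on every term of the bar resolution \eqref{bar}
  of $B_\infty$. Both its source and target commute with geometric
  realizations, so $c_{B_\infty}$ is an equivalence.

  It follows that $f$ is the image of a class in $H_n(G,V)$, for some finite
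  submodule $V\subset B_\infty$. Take $B'\subset B_\infty$ to be a
  stabilization of $B$ which contains $V$.
\end{proof}

\begin{corollary}
  \label{cells}
  Let $B$ be a $G$-algebra, and let $A$ be obtained from $\Phi(B)$ by attaching
  finitely many cells. There is a $G$-algebra $B'$, obtained from $B$ by
  finitely many elementary extensions, and an equivalence $\Phi(B')\simeq A$
  under $\Phi(B)$.
\end{corollary}
\begin{proof}
  It suffices to treat a single cell. To adjoin a variable, take $V=0$ and
  $V'=k$. Now suppose that $A=\Phi(B)/\!/f$, with $f\in\pi_n\Phi(B)$. By
  Proposition~\ref{linear}, we may assume after stabilizing that $f$ is the
  image of a class $v\in H_n(G,V)$, with $V\subset B$ finite. Let $W$ be the
  cofibre of $v\colon k[n]\to V_{hG}$. Lemma~\ref{model}, applied to
  $V\to V_{hG}\to W$, gives a finite module $V'\supset V$ and an equivalence
  $V'_{hG}\simeq W$ under $V_{hG}$. Since
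  \begin{equation*}
    \Sym W \simeq \Sym(V_{hG})\o_{\Sym(k[n])}k ,
  \end{equation*}
  the right-hand side of \eqref{pushout} is $\Phi(B)/\!/f$.
\end{proof}

Taking $B=k$, we obtain part b) of Theorem~\ref{finite}. For the other parts,
we must remove the analogue of Wall's finiteness obstruction \cite{Wall}.

We use two standard facts (\cite{DAG}, Section~3.2, and \cite{SAG},
Section~25.3.6). The homotopy groups of a finitely presented derived algebra
are finitely generated over $\pi_0$. If $A\to A'$ is an isomorphism on $\pi_0$,
and its cofibre has no homology in degrees at most $n$, then the same is true
of $\LL_{A'/A}$, and the two complexes have the same homology in degree $n+1$.

\begin{lemma}
  \label{wall}
  Let $A\to A'$ be a morphism of finitely presented derived algebras. There is
  a smooth algebra $S$ of finite type and a morphism $S\to A'$ such that $A'$
  is obtained from $A\o S$ by attaching finitely many cells.
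\end{lemma}
\begin{proof}
  We take classes in $K_0$ modulo the classes of free modules. The class of
  $\LL_{A'/A}$ is that of the image of an idempotent matrix over $\pi_0A'$. Let
  $S_0$ be the smooth algebra of functions on the scheme of idempotent matrices
  of this size, and let $E_0$ be the image of the universal idempotent. Choose
  a finitely generated projective $S_0$-module $E$ with class
  $[E_0]-[\Omega_{S_0}]$, and let $S=\Sym_{S_0}E$. The class of $\Omega_S$ is
  the pullback of $[E_0]$. Since $S$ is smooth, the homomorphism
  $S\to S_0\to\pi_0A'$ lifts to $A'$, and the class of $\LL_{A'/A\o S}$ is
  zero.

  Choose $n\ge1$ such that this complex has Tor-amplitude at most $n$. Attach
  finitely many cells of dimension at most $n$ to $A\o S$, so as to obtain a
  morphism $A_1\to A'$ whose cofibre has no homology in degrees at most $n$.
  Then $\LL_{A'/A_1}\simeq N[n+1]$, with $N$ finitely generated and projective.
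  Its class is zero, so $N$ is stably free. Attaching an $n$-cell to $A_1$
  along the zero class, and mapping it to zero in $A'$, adds a free summand to
  $N$. We may thus assume that $N$ is free.

  A basis of $N$ determines classes of degree $n+1$ in the cofibre of
  $A_1\to A'$. Attaching the corresponding $(n+1)$-cells gives a morphism
  $A_2\to A'$ which is an isomorphism on $\pi_0$ and has vanishing cotangent
  complex. It is therefore an equivalence.
\end{proof}

To prove part c) of Theorem~\ref{finite}, let $Y=\Spec B$. By
Proposition~\ref{smooth}, we may apply Lemma~\ref{wall} to
$\Phi(B)\to\CO(X)$. Give $S$ the trivial action, so that
$\Phi(B\o S)\simeq\Phi(B)\o S$. Corollary~\ref{cells} gives a $G$-algebra $B'$,
which is a polynomial algebra in finitely many variables over $B\o S$, and an
equivalence $\Phi(B')\simeq\CO(X)$ under $\Phi(B)$. Set $Y'=\Spec B'$.

Part a) follows from Proposition~\ref{smooth} and the case $Y=\Spec k$ of
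part~c). \qed

\section{Generalization to characteristic zero}

Now let $k$ have characteristic zero. An affine group scheme of finite type
over $k$ has finite cohomological dimension, which bounds the amplitude of the
cotangent complexes of its derived fixed loci on smooth schemes. No such group
satisfies Theorem~\ref{finite}. Consider instead the affine group scheme
\begin{equation*}
  G = \mathbb{G}_m\ltimes\prod_{i\ge1}\mathbb{G}_a ,
\end{equation*}
where $\mathbb{G}_m$ acts on the $i$th factor with weight $4^i$.

\begin{theorem}
  Theorems~\ref{main} and~\ref{finite} hold for this group, over any field of
  characteristic zero.
\end{theorem}
\begin{proof}
  Besides general facts about affine group schemes, the proofs use that $k[G]$
  has countable dimension, together with \eqref{kempf}, Lemma~\ref{T} and
  Lemma~\ref{proper}. The first of these is clear.

  A finite module is a finite-dimensional graded vector space $V$ with
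  commuting operators $z_i$ of weight $4^i$. Its homology $H_*(G,V)$ is the
  part of weight zero in the homology of the Koszul complex
  $V\o\Lambda(\xi_1,\xi_2,\dots)$, where $\xi_i$ has weight $4^i$. This proves
  \eqref{kempf}.

  Let $D_i$ be the two-dimensional module with weights $-4^i$ and $0$, on which
  $z_i$ is nonzero and the other operators vanish. It contains $k$. Set
  $T_r=D_1\o\dots\o D_r$. The weights of the Koszul homology of $T_r$ are
  \begin{equation*}
    \sum_{i\le r}\pm4^i+\sum_{i>r}\varepsilon_i4^i , \qquad
    \varepsilon_i\in\{0,1\} ,
  \end{equation*}
  with almost all $\varepsilon_i$ equal to zero. They have absolute value at
  least $\tfrac23\,4^r$. A finite module $V$ has a filtration whose quotients
  are characters, so $V\o T_r$ is acyclic for $r\gg0$. This proves
  Lemma~\ref{T}, and hence Corollary~\ref{injective}.

  Finally, replace proper modules by injective modules throughout Section~3. In
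  characteristic zero, $\Sym^dM$ is a summand of $M^{\o d}$, so both assertions
  of Lemma~\ref{proper} hold for injective modules. The remaining arguments are
  unchanged.
\end{proof}

\end{document}
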